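\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ray}{\mathrm{Ray}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rigidity of nonnegative cross-curvature]
{On the rigidity of noncompact manifolds of nonnegative cross-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonnegative cross-curvature is the form of the Ma--Trudinger--Wang condition that survives
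Riemannian products. We show that on a complete noncompact manifold this inequality forces an
exact formula for the metric. The normal exponential map of a soul is a diffeomorphism, and
along its fibres the inverse metric is the quadratic polynomial $\Id+\frac13R(\cdot,w)w$.
In particular, a complete nonnegatively cross-curved metric on $\R^n$ is determined by its
curvature tensor at one point, and up to scale there is exactly one nonflat noncompact surface
of this kind. No analyticity, symmetry, decay, or hypothesis on the cut locus is assumed.
The proof rests on a sharp two-sided distortion estimate for the exponential map, which holds
on closed manifolds as well.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}
In normal coordinates $v\in T_xM$, the inverse of a Riemannian metric has the expansion
\begin{align}\label{taylor}
G(v)^{-1}=\Id+\tfrac13R(\cdot,v)v+O(|v|^3).
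\end{align}
Curvature inequalities usually say little about the remainder. A positively curved metric on
$\R^n$, for instance, stays positively curved under every sufficiently small smooth
perturbation inside a fixed ball. In this paper we show that an inequality from optimal
transport behaves quite differently: on $\R^n$ it forces the remainder in \eqref{taylor} to
vanish identically, for a suitable choice of the centre $x$.

The inequality concerns the cost $c=d^2/2$. Ma, Trudinger, and Wang \cite{MTW} found a
fourth-order condition on the cost which governs the regularity of optimal maps; its weak form
is called {\bf A3W}. Loeper \cite{L} proved that it is necessary for their continuity. He also
identified it, under convexity assumptions on the domains, with the equality
$\partial^c\phi=\partial\phi$ between the cost-subdifferential and the subdifferential of
$c$-convex functions. Kim and McCann \cite{KM1} gave a direct proof of this equality, which
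they called {\bf CSIS}, with a view to carrying the theory to other geometries.

They went on to interpret the condition as the sign of a \emph{cross-curvature} on orthogonal
pairs of vectors \cite{KM2}. Its nonnegativity on all pairs, which we abbreviate {\bf NNCC}, is
preserved by products and by Riemannian submersions. It is also forced on both factors of any
{\bf A3W} product \cite{KM3}. Products and submersions are the main source of examples in the
subject, so one would like to know how large this class is.

\begin{question}\label{Q:main}
Which complete Riemannian manifolds $M$ satisfy {\bf NNCC}? Equivalently, for which $M$ does
$\partial^c\phi=\partial\phi$ hold for all $c$-convex functions on $M\times\R$?
\end{question}

Closed examples come in infinite-dimensional families: every metric on $S^2$ which is
$C^4$-close to the round one is an example \cite{DG}. Our goal is to show that all such freedom
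disappears in the noncompact directions. A complete noncompact {\bf NNCC} manifold is a vector
bundle over a closed manifold, and its metric is given by an explicit formula in terms of data
along the zero section (Theorem~\ref{T:main}).

The proof has two ingredients. The cross-curvature always vanishes when both of its arguments
are tangent to the geodesic joining the two points. Its second variation there shows that a
certain positive function along the geodesic is concave. If the geodesic is a ray in both
directions from its initial point, this function is defined on all of $\R$, so it is constant.
The second ingredient supplies such geodesics. By {\bf CSIS}, the initial velocities of the
rays from a point form a convex cone. We use this to find a soul all of whose normal
geodesics are rays.

Section~\ref{S:def} fixes the notation, Section~\ref{S:main} states the results, and
Section~\ref{S:previous} compares them with earlier work. In Section~\ref{S:blueprint} we
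derive the main theorem and its corollaries from auxiliary results, which are proved in
Sections~\ref{S:distortion}, \ref{S:CSIS}, and \ref{S:soul}. Section~\ref{S:examples} contains
examples.

\section{Definitions}\label{S:def}
Manifolds are smooth, connected, complete, and without boundary. We write $n=\dim M$ and
$R_v=R(\cdot,v)v$, with the sign for which $\ip{R_v\xi}{\xi}$ is the sectional curvature when
$v,\xi$ are orthonormal.

\begin{definition}{\bf (Minimizing vectors and rays)}
For $x\in M$ we put
\begin{align*}
\bar I_x&=\{v\in T_xM \ | \ d(x,\exp_xv)=|v|\},\\
I_x&=\{tv \ | \ v\in\bar I_x,\ 0\le t<1\},\\
\Ray_x&=\{v\in T_xM \ | \ tv\in\bar I_x \hbox{ for all } t\ge0\}.
\end{align*}
The injectivity domain $I_x$ is open, and $c$ is smooth near $(x,\exp_xv)$ for $v\in I_x$. The
union of the cones $\Ray_x$ is closed in $TM$. For $v\in I_x$ we define two self-adjoint
operators on $T_xM$,
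\begin{align*}
A(v)=\mathrm{Hess}_x\,c(\cdot,\exp_xv),\qquad G(v)=(d_v\exp_x)^*(d_v\exp_x).
\end{align*}
Thus $G$ is the metric in normal coordinates. Note that $A(v)v=v$.
\end{definition}

\begin{definition}{\bf (NNCC and A3W)}
We say that $M$ satisfies {\bf NNCC} if
\begin{align}\label{NNCC}
\frac{d^2}{ds^2}\Big|_{s=0}\ip{A(v+s\eta)\xi}{\xi}\le0
\end{align}
for all $x\in M$, $v\in I_x$ and $\xi,\eta\in T_xM$. It satisfies {\bf A3W} if \eqref{NNCC}
holds whenever $\xi\perp\eta$.
\end{definition}

\begin{definition}{\bf (Subdifferential and $c$-subdifferential)}
By a \emph{$c$-convex function} we mean one of the form
$\phi=\max_{y\in\Lambda}[-c(\cdot,y)-a(y)]$, with $\Lambda\subset M$ compact and $a$
continuous. For any function $u$ on $M$ we set
\begin{align*}
\partial u(x)&=\{p\in T_xM \ | \ u(\exp_x\xi)\ge u(x)+\ip p\xi+o(|\xi|)\},\\
\partial^cu(x)&=\{v\in\bar I_x \ | \ u+c(\cdot,\exp_xv)\hbox{ has a global minimum at }x\}.
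\end{align*}
\end{definition}

We shall use twice the following fact. If $u$ is locally semiconvex, then $\partial u$ has
closed graph, and $\partial u(x)$ is the convex hull of the limits of $\nabla u(x_j)$ as
$x_j\to x$. Here the $x_j$ may be required to avoid any given null set
\cite[Theorem 2.5.1]{Cl}.

Along $\gamma(t)=\exp_x(tv)$ we identify tangent spaces by parallel transport. Let $Y,Z$ be the
operator solutions of the Jacobi equation $X''+R_{\dot\gamma}X=0$ with
\begin{align*}
Y(0)=0,\quad Y'(0)=\Id,\qquad Z(0)=\Id,\quad Z'(0)=0.
\end{align*}
Then $Y(t)^*Y(t)=t^2G(tv)$.

\begin{lemma}\label{L:jacobi}{\bf (Jacobi fields)}
If $tv\in I_x$ and $t\ne0$, then
\begin{align}\label{jacobi}
\frac{A(tv)}t=Y(t)^{-1}Z(t),\qquad \frac d{dt}\,\frac{A(tv)}t=-\frac{G(tv)^{-1}}{t^2}.
\end{align}
Moreover $A(tv)=\Id-\frac{t^2}3R_v+O(t^3)$. If $v\in\bar I_x$ and $A(tv)$ is bounded below as
$t\uparrow1$, then $d_v\exp_x$ is invertible.
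\end{lemma}

\begin{proof}
The Jacobi field with $J(0)=\xi$ and $J(t)=0$ is $J=Z\xi-YY(t)^{-1}Z(t)\xi$, and
$A(tv)\xi=-tJ'(0)$. This gives the first identity, and the expansion follows from it. The second
identity follows from the Wronskian relations $Y^*Y'=Y'^*Y$ and $Y'^*Z-Y^*Z'=\Id$.

For the last assertion, $A(tv)/t$ is decreasing and bounded below, so it has a limit $B$ as
$t\uparrow1$. Then $Z(1)=Y(1)B$. The images of $Y(1)$ and $Z(1)$ together span the tangent
space, so $Y(1)$ is onto.
\end{proof}

\section{Main Results}\label{S:main}
A set is \emph{totally convex} if it contains every geodesic segment whose endpoints lie in
it. We use the word \emph{soul} for any compact totally convex submanifold $S$ without
boundary. Its normal bundle is denoted by $\nu S$.

\begin{theorem}\label{T:main}{\bf (NNCC $\Rightarrow$ quadratic inverse metric)}
Let $M$ be noncompact and satisfy {\bf NNCC}. Then $M$ has a soul $S$ with the following
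properties.

1. The map $\exp:\nu S\to M$ is a diffeomorphism, and $d(\exp w,S)=|w|$ for all $w\in\nu S$.

2. For $x\in S$ and $w\in\nu_xS$, the operator $R_w$ vanishes on $T_xS$.

3. For every smooth curve $(x(\tau),w(\tau))$ in $\nu S$,
\begin{align}\label{formula}
\Big|\frac d{d\tau}\exp_xw\Big|^2
=|\dot x|^2+\Big\langle\big(\Id+\tfrac13R_w\big)^{-1}\frac{Dw}{d\tau},\frac{Dw}{d\tau}\Big\rangle .
\end{align}
Here the curvature tensor is evaluated at the point $x\in S$.
\end{theorem}

So the metric is determined by the metric of $S$, the normal connection, and the sectional
curvatures of the normal planes along $S$. When $S$ is a point, finitely many numbers remain.

\begin{corollary}\label{C:point}{\bf (Liouville theorem)}
Let $M$ be noncompact and satisfy {\bf NNCC}. Suppose that $M$ is contractible, or that all
sectional curvatures at some point are positive. Then $M$ is isometric to $\R^n$ with the metric
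\begin{align*}
G(v)=\big(\Id+\tfrac13R_v\big)^{-1},
\end{align*}
where $R$ is its curvature tensor at the origin. In particular these metrics are real analytic
and depend on at most $n^2(n^2-1)/12$ parameters. If the sectional curvatures at the origin are
positive, then $M$ is asymptotic to a cylinder.
\end{corollary}

In low codimension the theorem has a converse, which reduces Question~\ref{Q:main} entirely
to closed manifolds.

\begin{corollary}\label{C:codim}{\bf (Codimension at most two)}
In Theorem~\ref{T:main}, suppose that $M$ is simply connected and $\dim S\ge n-2$. Then $M$ is
isometric to one of
\begin{align*}
S\times\R,\qquad S\times\R^2,\qquad (P\times\R^2)/S^1 .
\end{align*}
Here $S$ and $P$ are closed {\bf NNCC} manifolds, and $S^1$ acts freely and isometrically on $P$
and by the standard rotations on $\R^2$. Conversely, all these manifolds satisfy {\bf NNCC}.

Up to scale, the only nonflat noncompact {\bf NNCC} surface is the plane with the metric
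\begin{align}\label{cigar}
dr^2+\frac{r^2}{1+r^2}\,d\theta^2 .
\end{align}
\end{corollary}

Behind these results is an estimate which needs no noncompactness. It says that the curvature
at one point controls the metric, from both sides, on the whole injectivity domain. Its
constants do not depend on the dimension or on the size of the curvature.

\begin{theorem}\label{T:distortion}{\bf (Distortion)}
Let $M$ satisfy {\bf NNCC}. Let $e\in T_xM$ be a unit vector, and let $T_\pm\in\,]0,\infty]$ be
the cut times of $\pm e$. Then for $0\le t<T_+$,
\begin{align}\label{distortion}
\Id+\frac{t^2R_e}{3(1+t/T_-)^2}\ \le\ G(te)^{-1}\ \le\ \Id+\frac{t^2R_e}{3(1-t/T_+)^2}.
\end{align}
\end{theorem}

Both inequalities are sharp; see Example~\ref{E:cigar}.

\begin{remark}
These results do not answer Question~\ref{Q:main} completely. We do not classify the closed
examples. In codimension at least three, we do not determine which data in \eqref{formula}
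produce an {\bf NNCC} metric. We also do not claim \eqref{formula} under {\bf A3W} alone. By
\cite{KM3}, however, it does hold for every noncompact factor of a nontrivial {\bf A3W} product.
\end{remark}

\section{Previous results}\label{S:previous}
We shall use the following theorem for the converse statements and the examples.

\begin{theorem}\label{T:KM}({\bf Kim and McCann} \cite[Theorem 1.2]{KM3})
Round spheres satisfy {\bf NNCC}. Products of {\bf NNCC} manifolds satisfy {\bf NNCC}, and so do
their images under Riemannian submersions. If a product of two manifolds of positive dimension
satisfies {\bf A3W}, then both factors satisfy {\bf NNCC}.
\end{theorem}

Lebedeva, Petrunin, and Zolotov \cite{LPZ} added compact Lie groups with bi-invariant metrics
to the list of examples. They also characterized {\bf NNCC} together with convex injectivity
domains by a comparison inequality on seven points. L\'eger, Todeschi, and Vialard \cite{LTV}
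extended {\bf NNCC} to nonsmooth spaces. In the direction of obstructions, Loeper \cite{L}
showed that {\bf A3W} implies nonnegative sectional curvature, Kim \cite{K} showed that the
converse fails, and Lee \cite{Le} derived necessary conditions involving derivatives of the
curvature.

The link between {\bf A3W} and the convexity of injectivity domains was established in the
nonfocal case by Loeper and Villani \cite{LV}, under the strict condition, and by Figalli,
Gallou\"et, and Rifford \cite{FGR}. Both use continuity arguments. The recent preprint \cite{O}
proves convexity and {\bf CSIS} on all closed {\bf A3W} manifolds. We need the noncompact
counterpart under {\bf NNCC}, and we include a proof in Section~\ref{S:CSIS}. We regard it as
a tool and make no claim of novelty for its method.

On the geometric side we use the following classical facts. The Busemann function of a unit
speed ray $\gamma$ is $b_\gamma=\lim_{t\to\infty}[t-d(\cdot,\gamma(t))]$, and this limit is
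increasing. We also write $b_v$ for it, where $v=\dot\gamma(0)$.

\begin{theorem}\label{T:CG}({\bf Cheeger and Gromoll} \cite[Section 1]{CG})
If $M$ has nonnegative sectional curvature, then its Busemann functions are convex. Every
nonempty closed totally convex set $C\subset M$ contains a smooth totally geodesic submanifold
$C^\circ$ which is open and dense in $C$.
\end{theorem}

Cheeger and Gromoll deduced that an open manifold of nonnegative curvature is diffeomorphic to
the normal bundle of a soul, though in general not by the exponential map. The flatness of the
mixed planes in part 2 of Theorem~\ref{T:main} is familiar from their work and from Perelman's
\cite{P}. The new content of the theorem is the formula along the fibres.

Metrics of this shape arise from Cheeger's quotient construction \cite{Ch}. Conclusions of a
similar kind are known for the bases of Riemannian submersions from Euclidean space, by work
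of Gromoll and Walschap \cite{GW} completed by Speran\c ca and Weil \cite{SW}. Those bases
satisfy {\bf NNCC} by Theorem~\ref{T:KM}. Theorem~\ref{T:main} obtains the form of the metric
from an intrinsic inequality, with no submersion or group given in advance.

\section{Proof of Theorem~\ref{T:main}}\label{S:blueprint}
Here we deduce the main theorem and its corollaries from Theorem~\ref{T:distortion} and the
statements below. In each of them $M$ is assumed to satisfy {\bf NNCC}.

\begin{lemma}\label{L:flat}{\bf (Flat directions persist)}
The sectional curvature of $M$ is nonnegative. If $\ip{R_v\xi}\xi=0$, then the parallel field
$\xi(t)$ along $\gamma(t)=\exp_x(tv)$ satisfies $R_{\dot\gamma}\xi(t)=0$ as long as $tv\in I_x$.
\end{lemma}

\begin{theorem}\label{T:CSIS}{\bf (NNCC $\Rightarrow$ CSIS)}
Every $c$-convex function satisfies $\partial^c\phi=\partial\phi$. The sets $\bar I_x$ and
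$\Ray_x$ are convex for all $x\in M$.
\end{theorem}

Together with Theorem~\ref{T:KM} and Loeper's implication {\bf CSIS} $\Rightarrow$ {\bf A3W},
this justifies the word ``equivalently'' in Question~\ref{Q:main}. Its role in the proof is to
give the next theorem.

\begin{theorem}\label{T:soul}{\bf (Normal geodesics are rays)}
If $M$ is noncompact, then it has a soul $S$ such that $d(\exp_xw,S)=|w|$ and $R_wX=0$ for all
$x\in S$, $w\in\nu_xS$ and $X\in T_xS$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $S$ from Theorem~\ref{T:soul}. The map $\exp:\nu S\to M$ is onto because every point has a
nearest point in $S$. It is one-to-one because normal geodesics minimize the distance to $S$ for
all time.

Let $(x(\tau),w(\tau))$ be a curve in $\nu S$, and put $X=\dot x$ and $\eta=Dw/d\tau$. Since $S$
is totally geodesic, $\eta$ is normal. The derivative of $\exp_xw$ is $J(1)$, where $J$ is the
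Jacobi field along $t\mapsto\exp_x(tw)$ with $J(0)=X$ and $J'(0)=\eta$. By Lemma~\ref{L:flat},
the parallel field $X$ lies in the kernel of $R_{\dot\gamma}$. Hence $J=X+Y\eta$, and
$\ip{Y\eta}X$ is affine in $t$. This function vanishes together with its derivative at $t=0$, so
it vanishes identically. Therefore
\begin{align*}
|J(1)|^2=|X|^2+\ip{G(w)\eta}\eta .
\end{align*}
Both $w$ and $-w$ belong to $\Ray_x$. Theorem~\ref{T:distortion} with $T_\pm=\infty$ thus gives
$G(w)^{-1}=\Id+\frac13R_w$, which proves \eqref{formula}. The formula shows that the differential
of the bijection $\exp:\nu S\to M$ is everywhere invertible, so it is a diffeomorphism.
\end{proof}

\subsubsection*{Proof of Corollary~\ref{C:point}}
If $\dim S>0$, then $M$ is homotopy equivalent to a closed manifold of positive dimension, so it
is not contractible. Also, by Lemma~\ref{L:flat}, it has a plane of zero curvature at every
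point. Under either hypothesis $S$ is therefore a point, and \eqref{formula} is the stated
formula.

In polar coordinates the metric is $dr^2+g_r$, where
$g_r(\eta,\eta)=\ip{(r^{-2}\Id+\frac13R_e)^{-1}\eta}\eta$ for $|e|=1$ and $\eta\perp e$. If
$R_e>0$ on $e^\perp$ for all $e$, then $g_r$ converges smoothly to a metric on the sphere as
$r\to\infty$. \qed

\subsubsection*{Proof of Corollary~\ref{C:codim}}
The converse follows from Theorem~\ref{T:KM}. By \eqref{formula} the projection $M\to S$ is a
Riemannian submersion, so $S$ satisfies {\bf NNCC}. Since $S$ is simply connected, $\nu S$ is
orientable. In codimension one, \eqref{formula} gives $M=S\times\R$. In codimension two, let
$\kappa(x)\ge0$ be the curvature of the plane $\nu_xS$.

We claim that the zero set of $\kappa$ is open. Let $\kappa(x)=0$, let $u\in T_xS$ be small, and
let $\Pi_t$ be parallel transport along $\exp_x(tu)$. By \eqref{formula}, the map
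$\exp_yw\mapsto(y,|w|)$ from $M$ to $S\times\R$ is $1$-Lipschitz. For $w\in\nu_xS$ the curve
$t\mapsto\exp(t\Pi_tw)$ has speed $|u+w|$, and this map sends it to a geodesic of the same speed
which minimizes on $[0,2]$. So the curve is itself minimizing on $[0,2]$, and
\begin{align*}
u+w\in I_x,\qquad \exp_x(u+w)=\exp(\Pi_1w).
\end{align*}
Take $w,z\in\nu_xS$ orthonormal. Differentiating in the direction $z$ and using \eqref{formula},
we get
\begin{align*}
\ip{G(u+w)z}z=\big(1+\tfrac13\kappa(\exp_xu)\big)^{-1}.
\end{align*}
On the other hand $\ip{R_{u+w}z}z=\ip{R_z(u+w)}{u+w}=\kappa(x)=0$, so \eqref{distortion} gives
$G(u+w)z=z$. Thus $\kappa(\exp_xu)=0$, which proves the claim. Hence $\kappa\equiv0$ or
$\kappa>0$.

Suppose $\kappa\equiv0$. Then $R_w=0$ for every $w\in\nu_xS$. As the curvature is nonnegative, it
follows that $R(w,U)U=0$ for every $U\in T_xM$. So the trilinear form
$\ip{R(w,\cdot)\cdot}{\cdot}$ is alternating, and it vanishes by the Bianchi identity. The normal
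connection is therefore flat, and $M=S\times\R^2$.

Suppose $\kappa>0$. Let $P$ be the unit normal bundle and $\theta$ its connection form, and put
$g_P=g_S+3\kappa^{-1}\theta^2$. Then \eqref{formula} reads
\begin{align*}
g=g_S+dr^2+\big(r^{-2}+\tfrac13\kappa\big)^{-1}\theta^2,
\end{align*}
which is the quotient metric of $(P\times\R^2)/S^1$. As $r\to\infty$, it converges smoothly to
$g_P+dr^2$. A nonconjugate, uniquely minimizing geodesic persists under such convergence, and by
\eqref{jacobi} the operators $A$ converge with all their derivatives. So \eqref{NNCC} passes to
$P\times\R$, and hence to $P$.

Finally, a nonflat noncompact {\bf NNCC} surface has a point of positive curvature, so
Corollary~\ref{C:point} gives \eqref{cigar} up to scale. This metric is the case $P=S^1$. \qed

\section{Proof of Theorem~\ref{T:distortion} {\bf (Distortion)}}\label{S:distortion}
Fix a unit vector $e\in T_xM$. By Lemma~\ref{L:jacobi}, there is a smooth family of self-adjoint
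operators $m(t)$, $-T_-<t<T_+$, such that
\begin{align}\label{m}
A(te)=\Id-t^2m(t),\qquad m(0)=\tfrac13R_e,\qquad G(te)^{-1}=\Id+t^2\big(t\,m(t)\big)'.
\end{align}
The theorem comes from the following lemma, which we prove at the end of the section.

\begin{lemma}\label{L:key}{\bf (Reciprocal concavity)}
Let $\xi\in T_xM$ and $\mu(t)=\ip{m(t)\xi}\xi$. Then on $]-T_-,T_+[$ either $\mu\equiv0$, or
$\mu>0$ and $1/\mu$ is concave.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:distortion}]
By \eqref{m}, we must show for every $\xi$ that
\begin{align}\label{scalar}
\frac{\mu(0)}{(1+t/T_-)^2}\le(t\mu)'\le\frac{\mu(0)}{(1-t/T_+)^2}.
\end{align}
This is clear if $\mu\equiv0$. Otherwise $h=1/\mu$ is positive and concave on $]-T_-,T_+[$, so
for $0\le t<T_+$,
\begin{align*}
(1-t/T_+)\,h(0)\le h(t)\le(1+t/T_-)\,h(0).
\end{align*}
The tangent line of $h$ at $t$ lies above $h$ at $0$, and it is positive up to $T_+$. Hence
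\begin{align*}
h(0)\le h(t)-th'(t)\le\frac{h(t)}{1-t/T_+}.
\end{align*}
Since $(t\mu)'=(h-th')/h^2$, these inequalities give \eqref{scalar}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:flat}]
Lemma~\ref{L:key} gives $m(t)\ge0$, and in particular $R_e\ge0$. For the second assertion we may
take $v=e$. If $\ip{R_e\xi}\xi=0$, then $\mu\equiv0$, so $m(t)\xi=0$. By \eqref{jacobi} this means
$Y\xi=tZ\xi$. Differentiating twice and using the Jacobi equation for $Y$ and $Z$, we find
$Z'\xi=0$. Thus $Z\xi=\xi$ and $R_{\dot\gamma}\xi=-Z''\xi=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
Put $D(v)=\Id-A(v)$, so that $D(v)v=0$. Fix $a\in\R$ and tilt the line $\R e$ about the point
$ae$:
\begin{align*}
v_\epsilon(t)=te+\epsilon(t-a)\xi .
\end{align*}
Let $t$ range over a compact subinterval of $]-T_-,T_+[$ not containing $0$. For small $\epsilon$
this segment lies in $I_x$, so $\ip{D(v_\epsilon(t))e}e$ is convex in $t$ by \eqref{NNCC}. Since
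$te=v_\epsilon-\epsilon(t-a)\xi$ and $D(v_\epsilon)v_\epsilon=0$,
\begin{align*}
\epsilon^{-2}\ip{D(v_\epsilon)e}e=\frac{(t-a)^2}{t^2}\ip{D(v_\epsilon)\xi}\xi
\ \longrightarrow\ (t-a)^2\mu(t)\qquad\hbox{as }\epsilon\to0 .
\end{align*}
The limit is therefore convex, that is,
\begin{align*}
(t-a)^2\mu''(t)+4(t-a)\mu'(t)+2\mu(t)\ge0 .
\end{align*}
By continuity this holds at $t=0$ too. As $a$ is arbitrary, we conclude that
\begin{align*}
\mu\ge0,\qquad 2(\mu')^2\le\mu\mu'' .
\end{align*}
The second inequality says that $(1/\mu)''\le0$ wherever $\mu>0$. A concave function cannot tend
to $+\infty$ at a finite endpoint of its interval. So a component of $\{\mu>0\}$ has no endpoint
inside $]-T_-,T_+[$, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{T:CSIS} {\bf (NNCC $\Rightarrow$ CSIS)}}\label{S:CSIS}
We move the graph of the subdifferential by the geodesic flow, and show that it projects
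one-to-one onto $M$ for all times less than $1$.

\subsection{Preliminaries}
Let $\phi$ be $c$-convex, let $L$ be a constant, and put $u=\max[\phi,-L]$. Then $u$ is locally
semiconvex, and it is constant outside a compact set.

For $v\in\bar I_z$ and $0<\tau<1$, the triangle inequality gives
\begin{align*}
c(\cdot,\exp_zv)\le\tau^{-1}c(\cdot,\exp_z\tau v)+(1-\tau)^{-1}c(\exp_z\tau v,\exp_zv),
\end{align*}
with equality at $z$. Consequently,
\begin{align}\label{support}
v\in\partial^cu(z)\ \Longrightarrow\
u+\tau^{-1}c(\cdot,\exp_z\tau v)\hbox{ has a global minimum at }z .
\end{align}
The added function is smooth near $z$, with gradient $-v$ and Hessian $A(\tau v)/\tau$ at $z$.
In particular $\partial^cu\subset\partial u$.

The set $\partial^cu(z)$ is never empty. If $u(z)=\phi(z)$, it contains any minimizing vector
from $z$ to a maximizing point $y\in\Lambda$. If $u(z)=-L$, it contains $0$. So it contains
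$\nabla u(z)$ whenever this exists. Since $\partial^cu$ has closed graph, it follows that
$\partial u(z)$ is the convex hull of $\partial^cu(z)$.

Let $\Gamma\subset TM$ be the graph of $\partial u$, and define proper continuous maps
\begin{align*}
\Phi_t:\Gamma\to M,\qquad\Phi_t(z,p)=\exp_z(tp),\qquad t>0 .
\end{align*}
Given $y\in M$, let $z$ minimize $tu+c(\cdot,y)$, and let $w$ be a minimizing vector from $z$ to
$y$. Then $w\in\partial^c(tu)(z)\subset t\,\partial u(z)$. Thus $\Phi_t$ is onto. If $\Phi_t$ is
also one-to-one, then every point of $\Gamma$ arises in this way, so that
\begin{align}\label{Pt}
t\,\partial u(z)=\partial^c(tu)(z)\subset\bar I_z\qquad\hbox{for all }z\in M .
\end{align}
Property \eqref{Pt} passes to limits in $t$.

For small $t$ the map $\Phi_t$ is one-to-one, and hence a homeomorphism. Indeed, the preimages of
$y$ give critical points of $tu+c(\cdot,y)$ in a small ball about $y$, on which this function is
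strictly convex. The smallness is uniform in $y$, because $u$ is constant outside a compact set.

\subsection{Injectivity up to time one}
Let $t_0$ be the largest number in $]0,1]$ such that $\Phi_t$ is one-to-one for all $0<t<t_0$.
Suppose that $t_0<1$, and fix $\tau\in\,]t_0,1[$.

Let $(z,p)\in\Gamma$, and write $p=\sum\lambda_iv_i$ as a convex combination of vectors in
$\partial^cu(z)$. For $t<t_0$ the convex set $t\,\partial u(z)$ lies in $I_z$ by \eqref{Pt}. So
\eqref{NNCC} gives
\begin{align*}
A(tp)\ge\sum\lambda_iA(tv_i).
\end{align*}
The right side stays bounded as $t\uparrow t_0$, because $t_0v_i\in I_z$. By
Lemma~\ref{L:jacobi}, the map $(z',w)\mapsto(z',\exp_{z'}w)$ is a local diffeomorphism near
$(z,t_0p)$. So $\hat c(z',\exp_{z'}w)=|w|^2/2$ defines a smooth function near
$(z,\exp_zt_0p)$, and its gradient in $z'$ is $-w$. Its Hessian in $z'$ at $(z,\exp_zt_0p)$ is
$\hat A=\lim_{t\uparrow t_0}A(tp)$. By the strict monotonicity in \eqref{jacobi},
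\begin{align}\label{strict}
\frac{\hat A}{t_0}\ge\sum\lambda_i\frac{A(t_0v_i)}{t_0}>\sum\lambda_i\frac{A(\tau v_i)}\tau .
\end{align}
This holds for every such decomposition of $p$.

We claim that $\Phi_t$ is locally one-to-one for all $t$ near $t_0$. If not, there are
$t_j\to t_0$ and distinct points $(z_j,p_j),(z_j',p_j')\in\Gamma$, whose distance tends to zero,
with the same image $y_j$ under $\Phi_{t_j}$. They stay in a compact set, so we may assume that
both sequences converge to $(z,p)$. By Carath\'eodory's theorem,
$p_j=\sum_{i=0}^n\lambda_{ij}v_{ij}$ is a convex combination of vectors
$v_{ij}\in\partial^cu(z_j)$. We may assume that these data converge too. Consider
\begin{align*}
\psi_j=t_j^{-1}\hat c(\cdot,y_j)-\tau^{-1}\sum_i\lambda_{ij}\,c(\cdot,\exp_{z_j}\tau v_{ij}).
\end{align*}
These functions converge in $C^2$ near $z$. By \eqref{strict}, they are strictly convex on a
fixed small ball about $z$ for large $j$. Also $\nabla\psi_j(z_j)=0$. Adding \eqref{support} with
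the weights $\lambda_{ij}$, we see that $z_j$ is the unique minimum point of
$u+t_j^{-1}\hat c(\cdot,y_j)$ in that ball. Along a further subsequence, and after shrinking the
ball, the same is true of $z_j'$. Hence $z_j=z_j'$, and then $p_j=p_j'$ by the local
diffeomorphism property. This contradiction proves the claim.

Fix a small $s>0$. For $t$ near $t_0$, the map $\Phi_t\circ\Phi_s^{-1}:M\to M$ is proper, and by
invariance of domain it is a local homeomorphism. So it is a covering map. It is homotopic to the
identity, hence onto on fundamental groups, and so it has one sheet. This contradicts the choice
of $t_0$. Therefore $t_0=1$, and \eqref{Pt} gives $\partial u=\partial^cu$.

\subsection{Conclusion}
Given $x$, we have $\partial\phi(x)=\partial u(x)$ as soon as $L>-\phi(x)$. Letting $L\to\infty$
gives $\partial\phi(x)=\partial^c\phi(x)$. For $v_0,v_1\in\bar I_x$, apply this to the double
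mountain
\begin{align*}
\phi=\max_{i=0,1}\,[c(x,\exp_xv_i)-c(\cdot,\exp_xv_i)].
\end{align*}
The convex set $\partial\phi(x)$ contains $v_0$ and $v_1$, and it lies in $\bar I_x$. So
$\bar I_x$ is convex, and so is $\Ray_x=\bigcap_{t>0}t\bar I_x$. \qed

\section{Proof of Theorem~\ref{T:soul} {\bf (Normal geodesics are rays)}}\label{S:soul}
There are three steps. In \ref{SS:C} we construct a compact totally convex set $C$ on which every
Busemann function is constant. In \ref{SS:rays} we show that every geodesic leaving $C$ normally
is a ray. In \ref{SS:boundary} we show that $C$ has no boundary.

Theorem~\ref{T:CG} applies, by Lemma~\ref{L:flat}. Recall also that an unbounded closed totally
convex set contains a ray from each of its points.

\subsection{A convex function whose subgradients are rays}\label{SS:C}
Normalize all Busemann functions to vanish at a fixed point $o$. Choose a sequence $b_j$ which is
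dense among them for locally uniform convergence, and put
\begin{align*}
F=\sum_{j\ge1}2^{-j}e^{b_j}.
\end{align*}
The $b_j$ are convex and $1$-Lipschitz, so $F$ is convex and locally Lipschitz.

\begin{lemma}\label{L:F}
The function $F$ attains its minimum on a nonempty compact totally convex set $C$. Every Busemann
function is constant on $C$. Moreover $\partial F(z)\subset\Ray_z$ for all $z\in M$.
\end{lemma}

\begin{proof}
An unbounded sublevel set of $F$ would contain a ray $\gamma$. Each $b_j\circ\gamma$ would then
be convex and bounded above, hence nonincreasing. By density $b_\gamma\circ\gamma$ would be
nonincreasing too, which is false. So the sublevel sets are compact, and $C$ exists.

Along a geodesic in $C$, the convex functions $2^{-j}e^{b_j}$ have constant sum, so each of them
is affine. The logarithm of a nonconstant positive affine function is strictly concave, whereas
$b_j$ is convex. So each $b_j$ is constant on $C$, and by density so is every Busemann function.

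From every point there starts a ray along which $b_j$ grows at unit speed. Hence
$\nabla b_j(z)\in\Ray_z$ wherever this gradient exists. At almost every $z$ all the $b_j$ are
differentiable, and there
\begin{align*}
\nabla F(z)=\sum_j2^{-j}e^{b_j(z)}\nabla b_j(z)\in\Ray_z,
\end{align*}
because $\Ray_z$ is a closed convex cone by Theorem~\ref{T:CSIS}. Taking limits and convex hulls
gives the last assertion.
\end{proof}

\subsection{The normal vectors of $C$}\label{SS:rays}
For $x\in C$ put
\begin{align*}
\mathcal N_x=\{w\in T_xM \ | \ d(\exp_xw,C)=|w|\}.
\end{align*}
The union $\mathcal N$ of these sets is closed in $TM$.

\begin{proposition}\label{P:normal}
Each $\mathcal N_x$ is a cone contained in $\Ray_x$. The map $\exp:\mathcal N\to M$ is a
homeomorphism, and its inverse is locally Lipschitz on $M\setminus C$.
\end{proposition}

\begin{proof}
Let $0\ne w\in\mathcal N_x$ and $y=\exp_x(w/2)$. Then $x$ is the only point of $C$ nearest to $y$,
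and $c(\cdot,y)$ is smooth near $x$. Let $z_\lambda$ minimize $\lambda F+c(\cdot,y)$. Comparing
with $x$ gives
\begin{align*}
c(z_\lambda,y)\le c(x,y),\qquad F(z_\lambda)\le\min F+c(x,y)/\lambda .
\end{align*}
So $z_\lambda\to x$ as $\lambda\to\infty$. For large $\lambda$, minimality and Lemma~\ref{L:F}
give
\begin{align*}
-\nabla_zc(z_\lambda,y)\in\lambda\,\partial F(z_\lambda)\subset\Ray_{z_\lambda}.
\end{align*}
In the limit, $w/2\in\Ray_x$. Put $e=w/|w|$. The function $b_e$ is constant on $C$, so it vanishes
there. Thus $d(z,\exp_xte)\ge t$ for all $z\in C$ and $t\ge0$, which means $te\in\mathcal N_x$.

Every point of $M$ has a nearest point in $C$, and we have just seen that minimizing geodesics
from $C$ extend as minimizing geodesics from $C$. So $\exp:\mathcal N\to M$ is a bijection. It is
continuous and proper, hence a homeomorphism.

The function $d_C=d(\cdot,C)$ is the maximum of the $b_e$ over unit vectors $e\in\mathcal N$, so
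it is convex. Like every distance function, it is locally semiconcave on $M\setminus C$. Hence it
is locally $C^{1,1}$ there. The inverse of $\exp$ is obtained by applying the geodesic flow for
time $-1$ to $d_C\nabla d_C$, so it is locally Lipschitz on $M\setminus C$.
\end{proof}

\subsection{The set $C$ has no boundary}\label{SS:boundary}
Let $C^\circ$ be as in Theorem~\ref{T:CG}. Given a point of $C$, take a small strongly convex ball
$B$ about it and a point $x_1\in C^\circ\cap B$. Put
\begin{align*}
N=B\cap\exp_{x_1}(T_{x_1}C^\circ\cap I_{x_1}).
\end{align*}
This is a smooth submanifold of $B$. It contains $C\cap B$, since a segment from $x_1$ to a point
of $C$ starts inside $C^\circ$. By dimension, $C^\circ\cap B$ is open in $N$. So the second
fundamental form of $N$ vanishes on $C^\circ\cap B$, and by density on $C\cap B$.

For $x\in C$ we set $H_x=T_xN$ and $V_x=H_x^\perp$. By density, these spaces do not depend on the
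choices made. If $v\in V_x$ is short, then $x$ is the point of $N$ nearest to $\exp_xv$. Hence
$V_x\subset\mathcal N_x$ by Proposition~\ref{P:normal}.

We next observe that
\begin{align}\label{mixed}
\ip{R_vX}X=0\qquad\hbox{for all }x\in C,\ X\in H_x,\ v\in V_x .
\end{align}
By continuity it suffices to consider $x\in C^\circ$. For every $t\in\R$, the restriction of
$c(\cdot,\exp_xtv)$ to $C^\circ$ has a minimum at $x$. So $\ip{A(tv)X}X\ge0$. This function of $t$
is concave on $\R$ by \eqref{NNCC}, hence constant. Now \eqref{mixed} follows from the expansion
in Lemma~\ref{L:jacobi}.

Decompose each $w\in\mathcal N_x$ as $w=\xi+v$, with $\xi\in H_x$ and $v\in V_x$. By
Proposition~\ref{P:normal}, the formula
\begin{align*}
\rho(\exp_xw)=|v|
\end{align*}
defines a continuous function on $M$, which vanishes on $C$.

\begin{lemma}\label{L:rho}
The function $\rho$ is $1$-Lipschitz.
\end{lemma}

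\begin{proof}
Let $y(\tau)=\exp_{x(\tau)}w(\tau)$ be a smooth curve in $M\setminus C$. Then $x$, $w$, $\xi$ and
$v$ are locally Lipschitz in $\tau$. It suffices to show that
$\big|\frac d{d\tau}|v|\big|\le|\dot y|$ at each $\tau$ where they are differentiable and
$v\ne0$.

Let $J$ be the Jacobi field along $\gamma(t)=\exp_x(tw)$ with $J(0)=\dot x$ and
$J'(0)=Dw/d\tau$, so that $J(1)=\dot y$. Let $E$ be the parallel field along $\gamma$ with
$E(0)=e=v/|v|$. By \eqref{mixed},
\begin{align*}
\ip{R_we}e=\ip{R_e\xi}\xi=0 .
\end{align*}
Since $\gamma$ is a ray, Lemma~\ref{L:flat} gives $R_{\dot\gamma}E=0$. So $\ip JE$ is affine in
$t$, and
\begin{align*}
\ip{\dot y}{E(1)}=\ip{\dot x}e+\Big\langle\frac{D\xi}{d\tau},e\Big\rangle
+\Big\langle\frac{Dv}{d\tau},e\Big\rangle .
\end{align*}
The first term on the right vanishes because $x(\tau)$ lies in $N$. The second vanishes because
$\xi$ is tangent to $N$, whose second fundamental form is zero on $C$. The third equals
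$\frac d{d\tau}|v|$. As $|E|=1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:soul}]
Suppose that some $x\in C\cap B$ is a limit of points $z_j\in N\setminus C$. Write
$z_j=\exp_{x_j}w_j$ with $w_j\in\mathcal N_{x_j}$. Both $x_j$ and $z_j$ lie in $N$ for large $j$,
and both tend to $x$. So a subsequence of $w_j/|w_j|$ converges to a unit vector
$\xi\in H_x\cap\mathcal N_x$. The function $\rho$ vanishes along the ray
$\sigma(t)=\exp_x(t\xi)$.

Fix $x_0\in C^\circ$. For a unit vector $e\in V_{x_0}$ we have $\rho(\exp_{x_0}te)=t$. So
Lemma~\ref{L:rho} gives $b_e\le\rho$. The closed totally convex set
\begin{align*}
\hat C=\{z\in M \ | \ b_e(z)\le0\hbox{ for all unit vectors }e\in V_{x_0}\}
\end{align*}
therefore contains $x_0$ and $\sigma$. It is unbounded, so it contains a ray $\gamma$ from $x_0$.

Now $b_e\ge1-d(\cdot,\exp_{x_0}e)$, and the right side vanishes at $x_0$ with gradient $e$. Hence
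$\ip{\dot\gamma(0)}e\le0$ for all unit vectors $e\in V_{x_0}$, which means
$\dot\gamma(0)\in H_{x_0}$. So $\gamma$ stays in $C^\circ$ for a short time. But then $b_\gamma$ is
not constant on $C$, contrary to Lemma~\ref{L:F}.

Thus $C$ coincides locally with $N$, and $S=C$ is a soul with $\nu_xS=V_x\subset\mathcal N_x$.
Since $R_w\ge0$, the identity \eqref{mixed} gives $R_wX=0$.
\end{proof}

\section{Examples}\label{S:examples}
The first two examples show that our conclusions are attained. The third shows how they rule out
familiar metrics.

\begin{example}\label{E:cheeger}{\bf (Cheeger deformations of $\R^n$)}
Let $K\subset SO(n)$ be a closed connected subgroup with a bi-invariant metric, and let $E_a$ be
an orthonormal basis of its Lie algebra. The quotient $(K\times\R^n)/K$ satisfies {\bf NNCC}, by
\cite{LPZ} and Theorem~\ref{T:KM}. It is $\R^n$ with
\begin{align*}
G(v)^{-1}=\Id+\sum_aE_av\otimes E_av ,
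\end{align*}
in agreement with Corollary~\ref{C:point}. For $K=SO(n)$ we obtain the metrics
$dr^2+r^2(1+\kappa r^2/3)^{-1}g_{S^{n-1}}$ with $\kappa>0$.
\end{example}

\begin{example}\label{E:cigar}{\bf (Sharpness of Theorem~\ref{T:distortion})}
The metric \eqref{cigar} has curvature $3/(1+r^2)^2$. Let $x$ be a point at distance $a>0$ from
the tip, and let $e$ point toward the tip. From the quotient description, the squared distance
from $x$ to the point at radius $r$ on the opposite meridian is
\begin{align*}
\min_{\omega\in\R}\,(a^2+r^2+2ar\cos\omega+\omega^2).
\end{align*}
This equals $(a+r)^2$ exactly when $ar\le1$. So $T_+=a+1/a$ and $T_-=\infty$. With $s=t-a$, the
normal Jacobi field is $Y=t(1-as)/\sqrt{(1+a^2)(1+s^2)}$. Hence
\begin{align*}
\frac{t^2}{Y^2}=1+\frac{t^2}{(1+a^2)^2(1-t/T_+)^2},
\end{align*}
which is equality in the upper bound of \eqref{distortion}. Replacing $e$ by $-e$ gives equality
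in the lower bound.
\end{example}

\begin{example}\label{E:non}{\bf (Paraboloids, solitons, and local perturbations)}
A paraboloid of revolution is positively curved, but it is not asymptotic to a cylinder.
Hamilton's cigar $dr^2+\tanh^2r\,d\theta^2$ is asymptotic to a cylinder, but its curvature decays
exponentially, so it is not a multiple of \eqref{cigar}. Thus neither satisfies {\bf NNCC}. By
Theorem~\ref{T:KM}, the product of either with any manifold of positive dimension violates
{\bf A3W}, and hence {\bf CSIS}.

Finally, two complete {\bf NNCC} metrics on $\R^n$ which agree on a nonempty open set are
isometric. Indeed, both are real analytic by Corollary~\ref{C:point}, and a local isometry between
complete simply connected analytic manifolds extends to a global one. So a compactly supported
perturbation of a metric in Example~\ref{E:cheeger}, however small, either leaves its isometry
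class unchanged or destroys {\bf NNCC}.
\end{example}

\end{document}
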